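\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,tmargin=35mm,bmargin=32mm,hmargin=24mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qc}{\mathrm{qc}}
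\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Ri}{\mathbf{R}(i_x)_*}
\newcommand{\SBou}[1]{\boldsymbol{|}#1\boldsymbol{\rangle}}
\newcommand{\SBL}[1]{\mathbf{sBL}(#1)}
\newcommand{\Perv}[1]{\mathbf{Perv}(#1)}
\newcommand{\cl}[1]{\overline{\{#1\}}}

\title{Semi-Bousfield classes and the unbounded depth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herbera, Hrbek, and Le Gros proved that arbitrary perversities on a Noetherian scheme $X$ classify the semi-Bousfield classes in $\D_{\qc}(X)$ defined by objects of finite Tor-dimension. We give a short, self-contained proof of this theorem, including its version for objects whose Tor-amplitude is bounded on one side only. The perversity attached to an object is read off from its derived fibres. The essential step is a depth formula for unbounded complexes over a local ring, which we deduce from a single cochain map to the completion of the ring.
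\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two classification theorems relate the derived category $\D_{\qc}(X)$ of a Noetherian scheme $X$ to the points of $X$. The first goes back to Neeman \cite{Nee92} for affine schemes and to Alonso, Jerem\'ias, and Souto \cite{AJS04} beyond them. It describes the localising $\otimes$-ideals by subsets of $X$. The second is due to Alonso, Jerem\'ias, and Saor\'in \cite{AJS10} in the affine case and to Dubey and Sahoo \cite{DS23} in general. It describes the compactly generated $\otimes$-$t$-structures by monotone \textit{perversities}, a perversity being a function $X\to\Zbb\cup\{-\infty,\infty\}$.

Herbera, Hrbek, and Le Gros \cite{HHLG26} recently placed both pictures inside a larger one, which also extends their classification of Tor-pairs \cite{HHLG24}. The \textit{semi-Bousfield class} $\SBou{\Xcal}$ of a family $\Xcal$ consists of the objects $M$ such that $F\Lt M$ has cohomology only in positive degrees for every $F\in\Xcal$. To each perversity $p$, monotone or not, they attach a semi-Bousfield class $\Phi(p)$, which bounds the depth at each point $x$ from below by $p(x)$. Our purpose is to give a simpler proof of their main theorem \cite[Theorem 3.11, Corollary 3.12]{HHLG26}.

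\begin{thmx}[Theorem~\ref{T:main}]\label{IT:main}
For every Noetherian scheme $X$, the assignment $\Phi$ is a lattice isomorphism
$$
\begin{Bmatrix}\text{Perversities on $X$}\end{Bmatrix}
\xrightarrow{\ \sim\ }
\begin{Bmatrix}\text{Semi-Bousfield classes of families}\\ \text{of objects of finite Tor-dimension}\end{Bmatrix}.
$$
The right-hand side does not change if we allow all objects $F$ such that $F\Lt-$ lowers cohomological degrees by a bounded amount, or even all objects whose derived fibres $k(x)\Lt F_x$ are each bounded below. For a family $\Xcal$ of such objects,
$$\SBou{\Xcal}=\Phi(p),\qquad\text{where}\quad p(x)=\sup_{F\in\Xcal}\bigl(-\inf(k(x)\Lt F_x)\bigr).$$
\end{thmx}

The original proof passes through Brown--Comenetz duality, orthogonal classes of pure-injective objects, and a derived costalk functor, and arrives at a question about local rings. We reach the local question directly, by taking stalks. It is answered by the following formula of Auslander--Buchsbaum type, in which $M$ is subject to no boundedness condition.

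\begin{thmx}[Proposition~\ref{P:depth}]\label{IT:depth}
Let $(R,\mm,k)$ be a commutative Noetherian local ring and let $F,M\in\D(R)$. If $k\Lt_R F$ is nonzero and bounded below, then
$$\depth(F\Lt_R M)=\inf(k\Lt_R F)+\depth(M).$$
\end{thmx}

For $F$ of finite flat dimension, Foxby and Iyengar \cite[Theorem 2.4]{FI03} prove this formula when $M$ is bounded below or $F$ has finitely generated cohomology. Christensen, Ferraro, and Holm \cite[Proposition 1.3]{CFH26} prove it under our hypothesis on $F$ when $\depth(M)>-\infty$. These arguments rest on a tensor evaluation map which need not be invertible for unbounded $M$, see \cite[Remark B.2]{HHLG26}. The unbounded case is therefore the technical core of \cite{HHLG26}, where it is settled in Lemma~B.3 and Proposition~B.4. The proof there uses minimal complexes of injectives and of completed free modules, the finiteness of the projective dimension of flat modules, and Krause's left adjoint to the localisation of the homotopy category of injectives.

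Our argument needs none of these tools, and it treats bounded and unbounded $M$ together. After a shift, $\inf(k\Lt_R F)=0$. Matlis' isomorphism $\Hom_R(E,E)\cong\widehat R$, for $E$ the injective hull of $k$, then produces a map $F\to\widehat R$ which splits after tensoring with $k$. This forces every morphism from $k$ to a complex $M$ of torsion modules to factor through $F\Lt_R M$ (Lemma~\ref{L:factor}), and the formula follows at once. This factorisation is the contribution of the paper. The use of Matlis' isomorphism to construct a retraction is borrowed from the classical splitting criterion for pure maps out of a complete local ring, see \cite[Lemma 1.2]{Fed83}. Detecting unboundedness by morphisms from $k$ is already a feature of \cite{FI03} and of \cite[Lemma B.3]{HHLG26}.

Section~\ref{s:generalities} fixes the notation, Section~\ref{s:local} proves Theorem~\ref{IT:depth}, and Section~\ref{s:classification} deduces Theorem~\ref{IT:main}. Apart from the standard formalism of derived categories, these proofs use only the basic properties of local cohomology listed in \S\ref{ss:lc} and Matlis' theorem. No result of \cite{HHLG26} is used. In \S\ref{ss:regular} we also recover the characterisation of regular schemes by the surjectivity of $\Phi$.

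\section{Generalities on \texorpdfstring{$\D_{\qc}(X)$}{Dqc(X)}}\label{s:generalities}

\textit{Throughout the paper, $X$ is a Noetherian scheme and $\D=\D_{\qc}(X)$.}

\subsection{Conventions}
Complexes are graded cohomologically, and $\inf(M)=\inf\{n\colon H^n(M)\neq0\}$, so that $\inf(0)=\infty$. Over a scheme or a ring, $\D^{>n}$, $\D^{\geq n}$, and $\D^{\leq n}$ denote the subcategories of complexes with cohomology in the indicated degrees, and $\D^+=\bigcup_{n\in\Zbb}\D^{>n}$. We put $\D^{>-\infty}=\D$ and $\D^{>\infty}=0$. A complex $F$ is \textit{hoflat} if $F\otimes-$ preserves acyclic complexes; such complexes compute the derived tensor product $\Lt$.

For $x\in X$, let $\mm_x$ and $k(x)$ be the maximal ideal and the residue field of $\Ocal_{X,x}$, and let $i_x\colon\Spec\Ocal_{X,x}\to X$ be the canonical map. The stalk functor $(-)_x\colon\D\to\D(\Ocal_{X,x})$ commutes with cohomology and with $\Lt$. Tensor products of stalks at $x$ are taken over $\Ocal_{X,x}$.

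\subsection{Semi-Bousfield classes}
Following \cite{HHLG26}, for a family $\Xcal$ of objects of $\D$ we set
$$\SBou{\Xcal}=\{M\in\D\colon F\Lt M\in\D^{>0}\ \ \forall F\in\Xcal\}.$$
A set of objects and its coproduct define the same class. For $\Ccal\subseteq\D$, we write $\SBL{\Ccal}$ for the collection of all $\SBou{\Xcal}$ with $\Xcal\subseteq\Ccal$, ordered by reverse inclusion. Three choices of $\Ccal$ are relevant:
\begin{itemize}
\item $\Fcal^b$ consists of the objects of \textit{finite Tor-dimension}: all their stalks are isomorphic to complexes of flat modules concentrated in one finite interval of degrees.
\item $\Fcal^+$ consists of the objects $F$ with $F\Lt\D^{>0}\subseteq\D^{>n}$ for some $n\in\Zbb$.
\item $\Bcal$ consists of the objects $F$ with $k(x)\Lt F_x\in\D^+$ for every $x\in X$.
\end{itemize}

\subsection{Local cohomology}\label{ss:lc}
Let $(R,\mm,k)$ be a commutative Noetherian local ring. A module is \textit{torsion} if each of its elements is killed by a power of $\mm$. For $M\in\D(R)$, the local cohomology $\RG_\mm M$ is the torsion subcomplex of a homotopically injective resolution of $M$, and $\depth(M)=\inf(\RG_\mm M)$. We use two standard facts, see \cite[\S3]{Lip02}.
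\begin{enumerate}
\item[(L1)] There is a natural isomorphism $\RG_\mm M\cong C\otimes_R M$, where $C=\bigotimes_{j=1}^r(R\to R[1/a_j])$ is the \v{C}ech complex, in degrees $0,\dots,r$, on generators $a_1,\dots,a_r$ of $\mm$.
\item[(L2)] If $M$ has torsion cohomology, then $\RG_\mm M\to M$ is an isomorphism.
\end{enumerate}
The terms of $C$ are flat, so $\RG_\mm$ preserves $\D^{>0}$. Also, $k\otimes_R C\cong k$. For $M\in\D$ and $x\in X$ we put
$$\gamma_x(M)=\RG_{\mm_x}(M_x)\in\D(\Ocal_{X,x}),\qquad \Gamma_x(M)=\Ri\gamma_x(M)\in\D.$$
By (L1), for all $F,M\in\D$ we have
\begin{equation}\label{E:gamma}
\gamma_x(F\Lt M)\cong F_x\Lt\gamma_x(M).
\end{equation}

\subsection{Objects supported at a point}
We need the stalks of $\Gamma_x(\Ocal_X)$ and of the residue field sheaf $\kappa_x=\Ri k(x)$.

\begin{lemma}\label{L:point}
Let $T\in\D(\Ocal_{X,x})$ have torsion cohomology, and put $N=\Ri T$. If $y\notin\cl{x}$, then $N_y=0$. If $y\in\cl{x}$, then $N_y$ is $T$, viewed over $\Ocal_{X,y}$ through the localisation map $\Ocal_{X,y}\to\Ocal_{X,x}$. For every $y\neq x$, both $\gamma_y(N)$ and $k(y)\Lt N_y$ vanish.
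\end{lemma}
\begin{proof}
Derived direct images can be computed locally on the target. If $y\notin\cl{x}$, take an open neighbourhood $U$ of $y$ avoiding $x$. Then $i_x^{-1}(U)$ misses the closed point, so $T$ vanishes on it and $N|_U=0$. If $y\in\cl{x}$, then an affine neighbourhood $\Spec A$ of $y$ contains the image of $i_x$, and over it $\Ri$ is restriction of scalars along $A\to\Ocal_{X,x}$. This identifies $N_y$. If moreover $y\neq x$, then some element of $\mm_y$ is a unit of $\Ocal_{X,x}$. It acts invertibly on $\gamma_y(N)$ and on $k(y)\Lt N_y$, whose cohomology is $\mm_y$-torsion. Hence both vanish.
\end{proof}

In particular, each stalk of $\Gamma_x(\Ocal_X)$ is either zero or the \v{C}ech complex of $\Ocal_{X,x}$, whose terms are flat over the local ring in question. Thus $\Gamma_x(\Ocal_X)\in\Fcal^b$. Moreover,
$$\Fcal^b\subseteq\Fcal^+\subseteq\Bcal.$$
The first inclusion is checked on stalks. For the second, tensor with $\kappa_x\in\D^{\geq0}$ and take the stalk at $x$.

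\section{Tensor nonvanishing over a local ring}\label{s:local}

\textit{In this section, $(R,\mm,k)$ is a commutative Noetherian local ring.}

\subsection{Filtrations by the residue field}
One inequality in the depth formula is a routine d\'evissage.

\begin{lemma}\label{L:lower}
Let $F\in\D(R)$ and let $M$ be a complex of torsion modules.
\begin{enumerate}
\item[(i)] If $k\Lt_R F=0$, then $F\Lt_R M=0$.
\item[(ii)] If $k\Lt_R F\in\D^{\geq0}$ and $M\in\D^{\geq n}$ with $n\in\Zbb$, then $F\Lt_R M\in\D^{\geq n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $F$ hoflat. In (ii), replace $M$ by its soft truncation, so that $M^i=0$ for $i<n$. The complex $M$ is the directed union of its subcomplexes of finite total length. Each of these has a finite filtration with quotients $\Sigma^{-i}k$, where $i\geq n$ in case (ii). Both conclusions hold for these quotients, and both pass to extensions and directed unions.
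\end{proof}

\subsection{The factorisation}
Let $\widehat R$ be the $\mm$-adic completion of $R$. It is flat over $R$, and $L\to\widehat R\otimes_R L$ is bijective for every torsion module $L$. Let $E\supseteq k$ be the injective hull of $k$. Matlis' theorem \cite[Theorems 18.4 and 18.6]{Mat86} states that $E$ is torsion and that the action of $\widehat R$ on $E$ gives an isomorphism $\widehat R\cong\Hom_R(E,E)$.

\begin{lemma}\label{L:factor}
Let $F\in\D(R)$ satisfy $\inf(k\Lt_R F)=0$, and let $M$ be a complex of torsion modules. Then every morphism $g\colon k\to M$ in $\D(R)$ factors through $F\Lt_R M$.
\end{lemma}
\begin{proof}
Take $F$ hoflat, and choose a surjective linear form $\lambda\colon H^0(F\otimes_R k)\to k$. By Lemma~\ref{L:lower}(ii) we have $H^{-1}(F\otimes_R E/k)=0$, so the map $H^0(F\otimes_R k)\to H^0(F\otimes_R E)$ is injective. Since $E$ is injective, $\lambda$ extends to a map $H^0(F\otimes_R E)\to E$, and this extension is induced by a cochain map $\varphi\colon F\otimes_R E\to E$. The adjoint of $\varphi$ is a cochain map
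$$\pi\colon F\longrightarrow\Hom_R(E,E)\cong\widehat R,\qquad \varphi(f\otimes e)=\pi(f)e.$$
For a complex $N$ of torsion modules, consider
$$\varepsilon_N\colon F\otimes_R N\xrightarrow{\ \pi\otimes N\ }\widehat R\otimes_R N\xleftarrow{\ \cong\ }N.$$
Both arrows are natural transformations of functors on $\D(R)$, so $\varepsilon_N$ is natural for all morphisms in $\D(R)$ between such complexes.

The map $\varepsilon_k$ is the restriction of $\varphi$ along $F\otimes_R k\to F\otimes_R E$, so it induces $\lambda$ on $H^0$. Any cocycle of $F\otimes_R k$ whose class is sent to $1$ by $\lambda$ therefore defines a cochain map $s\colon k\to F\otimes_R k$ with $\varepsilon_k s=\mathrm{id}_k$. The commutative square in
$$
\begin{tikzcd}
k \arrow{r}{s} & F\otimes_R k \arrow{r}{\varepsilon_k}\arrow{d}[swap]{F\otimes g} & k\arrow{d}{g}\\
& F\otimes_R M\arrow{r}{\varepsilon_M} & M
\end{tikzcd}
$$
now gives $g=\varepsilon_M\circ(F\otimes g)\circ s$.
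\end{proof}

\subsection{The depth formula}
We can now prove Theorem~\ref{IT:depth}.

\begin{prop}\label{P:depth}
Let $F\in\D(R)$ be such that $a=\inf(k\Lt_R F)$ is an integer. Then
$$\inf(F\Lt_R M)=a+\inf(M)$$
for every complex $M$ of torsion modules. Consequently, $\depth(F\Lt_R N)=a+\depth(N)$ for every $N\in\D(R)$.
\end{prop}
\begin{proof}
Shifting $F$, we may assume $a=0$. Lemma~\ref{L:lower}(ii) gives $\inf(F\Lt_R M)\geq\inf(M)$. For the reverse inequality, we show that $H^i(M)\neq0$ implies $\inf(F\Lt_R M)\leq i$. Shifting $M$, we may assume $i=0$.

Let $z\in M^0$ be a cocycle which is not a coboundary. The inclusion $Rz\to M$ is nonzero on cohomology, hence nonzero in $\D(R)$. As $Rz$ is a finite extension of copies of $k$, there is a nonzero morphism $k\to M$ in $\D(R)$. By Lemma~\ref{L:factor}, there is then a nonzero morphism $k\to F\Lt_R M$. Since $k\in\D^{\leq0}$, this shows that $F\Lt_R M\notin\D^{>0}$.

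For the last claim, take $M=\RG_\mm N$ and use (L1).
\end{proof}

\section{Classification over Noetherian schemes}\label{s:classification}

\subsection{Perversities and the assignment \texorpdfstring{$\Phi$}{Phi}}
Let $\Perv{X}$ be the complete lattice of all functions $p\colon X\to\Zbb\cup\{-\infty,\infty\}$, ordered pointwise. The assignment of \cite[\S3.5]{HHLG26} is
$$\Phi(p)=\SBou{\textstyle\coprod_{x\in X}\Sigma^{p(x)}\Gamma_x(\Ocal_X)},$$
where $\Sigma^{-\infty}G=0$ and $\Sigma^{\infty}G=\coprod_{n\in\Zbb}\Sigma^nG$. Since $\D^{>0}$ is closed under $\Sigma^{-1}$, we have
\begin{equation}\label{E:Xp}
\Phi(p)=\SBou{\Xcal_p},\qquad\text{where}\quad\Xcal_p=\{\Sigma^n\Gamma_x(\Ocal_X)\colon x\in X,\ n\in\Zbb,\ n\leq p(x)\}\subseteq\Fcal^b.
\end{equation}
We shall compare semi-Bousfield classes with the classes defined by depth,
$$\Vcal_p=\{M\in\D\colon\gamma_x(M)\in\D^{>p(x)}\ \ \forall x\in X\}.$$
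The definition gives $\bigcap_j\Vcal_{p_j}=\Vcal_{\sup_jp_j}$ for any family of perversities $p_j$. By Lemma~\ref{L:point} and (L2), for $n\in\Zbb$ we have
\begin{equation}\label{E:test}
\Sigma^{-n}\kappa_x\in\Vcal_p\iff n>p(x).
\end{equation}
Hence $p\leq q$ if and only if $\Vcal_p\supseteq\Vcal_q$. Finally, to each $F\in\D$ we attach the perversity
$$p_F(x)=-\inf(k(x)\Lt F_x).$$
Thus $F\in\Bcal$ exactly when $p_F$ does not take the value $\infty$.

\subsection{Local to Global principle}
The next lemma is well known. Its argument also appears in the proof of \cite[Lemma 3.6]{HHLG26}.

\begin{lemma}\label{L:LG}
An object $N\in\D$ lies in $\D^{>0}$ if and only if $\gamma_x(N)\in\D^{>0}$ for all $x\in X$.
\end{lemma}
\begin{proof}
Each $\gamma_x$ preserves $\D^{>0}$, which gives one implication. Conversely, assume that all $\gamma_x(N)$ lie in $\D^{>0}$ and that the soft truncation $N^{\leq0}$ is nonzero. Choose $x$ with $(N^{\leq0})_x\neq0$ and $\dim\Ocal_{X,x}$ minimal. Then $(N^{\leq0})_x$ vanishes at all nonmaximal primes, so it has torsion cohomology and is isomorphic to $\gamma_x(N^{\leq0})$ by (L2). In the triangle
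$$\Sigma^{-1}\gamma_x(N^{>0})\to\gamma_x(N^{\leq0})\to\gamma_x(N)\rightsquigarrow$$
the outer terms lie in $\D^{>0}$. Thus $(N^{\leq0})_x\in\D^{\leq0}\cap\D^{>0}=0$, a contradiction.
\end{proof}

\begin{prop}\label{P:single}
For every $F\in\D$ we have $\Vcal_{p_F}\subseteq\SBou{F}$, with equality if $F\in\Bcal$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:LG} and \eqref{E:gamma}, an object $M$ lies in $\SBou{F}$ if and only if the first of the conditions
$$\text{(a)}\quad F_x\Lt\gamma_x(M)\in\D^{>0},\qquad\qquad\text{(b)}\quad\gamma_x(M)\in\D^{>p_F(x)}$$
holds at every $x$. It lies in $\Vcal_{p_F}$ if and only if the second one does. Recall that $\gamma_x(M)$ is a complex of torsion modules. If $p_F(x)$ is an integer, then (a) and (b) are equivalent by Proposition~\ref{P:depth}. If $p_F(x)=-\infty$, then (b) is vacuous and (a) holds by Lemma~\ref{L:lower}(i). If $p_F(x)=\infty$, which does not occur for $F\in\Bcal$, then (b) says that $\gamma_x(M)=0$ and so implies (a).
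\end{proof}

\subsection{Main result}
The classification follows by taking intersections.

\begin{theorem}\label{T:main}
Let $X$ be a Noetherian scheme and let $\Fcal^b\subseteq\Ccal\subseteq\Bcal$; for example, $\Ccal=\Fcal^b$ or $\Ccal=\Fcal^+$. Then
$$\Phi\colon\Perv{X}\to\SBL{\Ccal}$$
is an isomorphism of complete lattices. Moreover, $\Phi(p)=\Vcal_p$ for every perversity $p$, and $\SBou{\Xcal}=\Phi(\sup_{F\in\Xcal}p_F)$ for every family $\Xcal\subseteq\Bcal$.
\end{theorem}
\begin{proof}
For $\Xcal\subseteq\Bcal$, Proposition~\ref{P:single} gives
\begin{equation}\label{E:family}
\SBou{\Xcal}=\bigcap_{F\in\Xcal}\Vcal_{p_F}=\Vcal_q,\qquad\text{where}\quad q=\sup_{F\in\Xcal}p_F.
\end{equation}
By Lemma~\ref{L:point} and the isomorphism $k\otimes_RC\cong k$ of \S\ref{ss:lc}, the perversity of $\Sigma^n\Gamma_x(\Ocal_X)$ equals $n$ at $x$ and $-\infty$ elsewhere. Applying \eqref{E:family} to $\Xcal_p$ therefore yields $\Phi(p)=\Vcal_p$. Now $\Phi$ takes values in $\SBL{\Ccal}$ by \eqref{E:Xp}, is surjective by \eqref{E:family}, and preserves and reflects the order by \eqref{E:test}. It is thus an order isomorphism, and so an isomorphism of complete lattices.
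\end{proof}

\begin{rmk}
Joins and meets in $\SBL{\Ccal}$ agree with those in $\SBL{\D}$. Joins are intersections in both. For meets, suppose that $F\in\D$ and that $\SBou{F}$ contains $\Phi(p_j)$ for all $j$. For each integer $n>p_j(x)$ we have $F\Lt\Sigma^{-n}\kappa_x\in\D^{>0}$ by \eqref{E:test}, and the stalk at $x$ shows that $n>p_F(x)$. Hence $p_F\leq\inf_jp_j$, and Proposition~\ref{P:single} gives $\Phi(\inf_jp_j)\subseteq\SBou{F}$. So $\Phi(\inf_jp_j)$ is the smallest semi-Bousfield class containing all the $\Phi(p_j)$.
\end{rmk}

\subsection{Regular schemes}\label{ss:regular}
The same computation recovers the equivalence (ii)$\iff$(iii) of \cite[Theorem 3.10]{HHLG26}. The remaining condition of that theorem concerns cohomological semi-Bousfield classes, which play no part in Theorem~\ref{T:main} and are not considered here. We use the Auslander--Buchsbaum--Serre theorem \cite[\S19]{Mat86}: a Noetherian local ring $(R,\mm,k)$ is regular if and only if $k$ has a finite free resolution, if and only if $k\Lt_Rk\in\D^+$.

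\begin{theorem}\label{T:regular}
The map $\Phi\colon\Perv{X}\to\SBL{\D}$ is surjective if and only if $X$ is regular.
\end{theorem}
\begin{proof}
Let $X$ be regular. It suffices to prove $\SBou{F}=\Vcal_{p_F}$ for every $F\in\D$, since \eqref{E:family} then holds for all families. In the proof of Proposition~\ref{P:single}, only the implication from (a) to (b) at a point $x$ with $p_F(x)=\infty$ is missing. Put $R=\Ocal_{X,x}$, $k=k(x)$, and $T=\gamma_x(M)$. Since $k$ has a finite free resolution, (a) gives
$$(k\Lt_RF_x)\otimes_k(k\Lt_RT)\cong k\Lt_R(F_x\Lt_RT)\in\D^+.$$
The first factor is unbounded below, so $k\Lt_RT=0$. By (L1), (L2), and Lemma~\ref{L:lower}(i), we get $T\cong T\Lt_R\RG_{\mm_x}R=0$, which is (b).

Conversely, let $\Phi$ be surjective and let $x\in X$. As in \cite{HHLG26}, we test on the residue field. Write $\SBou{\kappa_x}=\Vcal_p$. This class contains $\Sigma^{-1}\Ocal_X$, and $\gamma_x(\Ocal_X)\neq0$, so $p(x)<\infty$. By \eqref{E:test}, it then contains a shift of $\kappa_x$. Taking stalks gives $k(x)\Lt k(x)\in\D^+$, so $\Ocal_{X,x}$ is regular.
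\end{proof}

\end{document}
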